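# A Short Proof of the Inner Bound for the Interference Channel with Generalized Feedback at the Cognitive Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short, self-contained proof of the achievable rate region of Mirmohseni, Akhbari and Aref for the Causal Cognitive Interference Channel (CC-IFC). A transfer of rate between the two messages of the cognitive user makes joint binning unnecessary. All eight codewords can then be selected by one rule, and all three decoders can be analyzed by one union bound. No covering lemma, packing lemma or bin index is used, and three of the 21 original constraints are not needed. The regions for the channel without delay and with unlimited look-ahead follow from the same code. Moreover, we show by examples that the capacity theorems and the general outer bound published with these regions do not hold as printed, and we prove corrected capacity theorems.

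## I. Introduction

In an interference channel, two transmitters share a medium and each has a message for its own receiver. The cognitive version of this model [2] lets the second transmitter learn the message of the first. In the Causal Cognitive Interference Channel (CC-IFC), it must do so by listening to the channel. Codes for the CC-IFC combine rate splitting [3], partial decode-and-forward [4] and Gel'fand-Pinsker precoding [5]. Yang and Tuninetti [6] used this combination with sequential binning.

Mirmohseni, Akhbari and Aref used joint binning and joint backward decoding, and obtained a region defined by 21 inequalities [1, Theorem 5]. It was described in [7] as the largest known for this channel. We regard it as the main theorem of [1], since every other achievability result there is derived from it or from its code. Its proof invokes the mutual covering and packing lemmas, and sorts 60 error cases at one receiver and 56 at the other by their joint distributions. We know of no other proof of this theorem.

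General coding theorems for networks appear in [8] and [9], and a technique that avoids covering and packing lemmas appears in [10]. The work closest to our method is the Poisson functional representation of Li and El Gamal [11]. Li and Anantharam [12] used it to treat Gel'fand-Pinsker coding without bins, and Liu and Li [13] extended that approach to networks. We take our rule for selecting codewords from these papers.

That rule selects one codeword at a time, whereas joint binning selects two together. Our main observation is that selecting them one at a time already reaches the whole region of [1], once the excess binning rate of the common codeword is spent on private message bits.

### A. Main contributions and organization

- Section II defines the channel and proves the one sampling fact that we need.
- Section III proves [1, Theorem 5] at full strength, and deduces [1, Theorems 6 and 7]. The error analysis is in Appendix A.
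- Section IV gives counterexamples to the capacity results [1, Theorems 8 and 9] and proves corrected versions. Appendix B contains the converse and a counterexample to the outer bound [1, Theorem 2]. The proof of the main theorem does not depend on this material.
- Section V concludes the paper.

## II. Channel Model and Preliminaries

All alphabets are finite and logarithms are to base 2. Transmitters Tx1 and Tx2 have inputs $X_1,X_2$ and independent uniform messages $M_1,M_2$. A memoryless channel $p(y_2,y_3,y_4|x_1,x_2)$ delivers $Y_2$ to Tx2, $Y_3$ to receiver Rx1, and $Y_4$ to receiver Rx2.

**Definition 1.** A code with look-ahead $L$ has encoders $x_1^n(m_1)$ and $x_{2,i}(m_2,y_2^{i+L-1})$, and decoders $\hat m_1(y_3^n)$ and $\hat m_2(y_4^n)$. The capacity region $\mathcal C_L$ is the closure of the set of rate pairs attainable with vanishing average error probability. The *classical CC-IFC* is the case $L=0$. With *unlimited look-ahead*, $x_{2,i}$ may depend on all of $y_2^n$.

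The model of [1] has
$$p(y_2,y_3,y_4|x_1,x_2)=p(y_2|x_1)\,p(y_3,y_4|x_1,x_2).\tag{1}$$
We assume (1) except in Theorem 1 and its proof, where the channel is arbitrary.

Given random variables with joint p.m.f. $p$, call a tuple of $n$-sequences *typical* if
$$\left|-\tfrac1n\log p^n(e^n|f^n)-H(E|F)\right|\le\epsilon$$
for all disjoint subcollections $E,F$ of the variables. By the law of large numbers, an i.i.d. tuple is typical with probability tending to one. Since probabilities sum to one, each $f^n$ satisfies
$$\#\{e^n:(e^n,f^n)\text{ is typical}\}\le 2^{n(H(E|F)+\epsilon)}.\tag{2}$$

The following standard fact underlies [11]–[13].

**Lemma 1.** Let $p$ be a p.m.f. on a finite set, and let $Z(w)$ be i.i.d. $\mathrm{Exp}(1)$ variables indexed by that set. Let $W^*$ minimize $Z(w)/p(w)$, and let $\Theta$ be the minimum. Then $W^*\sim p$ and $\Theta\sim\mathrm{Exp}(1)$. Moreover, if $p(w)>0$, $w'\ne w$ and $\tau>0$, then
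$$\Pr\big(Z(w')\le\tau\mid W^*=w\big)\le\tau .$$

*Proof.* The variable $Z(w)/p(w)$ is exponential with rate $p(w)$, so
$$\Pr(W^*=w,\ \Theta>t)=\int_t^\infty p(w)e^{-p(w)s}e^{-(1-p(w))s}\,ds=p(w)e^{-t}.$$
Given all the variables except $Z(w')$, the event $W^*=w$ is either impossible or of the form $Z(w')>c$. Memorylessness gives $\Pr(Z(w')\le\tau\mid Z(w')>c)\le1-e^{-\tau}\le\tau$. ∎

## III. Inner Bounds on the Capacity Region

### A. Classical CC-IFC ($L=0$)

Consider auxiliary variables and inputs with joint p.m.f.
$$\begin{aligned}&p(q)\,p(t_c|q)\,p(t_p|t_c,q)\,p(u_{1c}|t_c,q)\,p(u_{1p}|u_{1c},t_p,t_c,q)\\
&\times p(v_{1c}|t_c,q)\,p(v_{1p}|v_{1c},t_p,t_c,q)\,p(x_1|v_{1p},v_{1c},u_{1p},u_{1c},t_p,t_c,q)\\
&\times p(u_{2c},u_{2p}|t_p,t_c,q)\,p(x_2|u_{2c},u_{2p},t_p,t_c,q).\end{aligned}\tag{3}$$

Let $R_1=R_{1cd}+R_{1cn}+R_{1pd}+R_{1pn}$ and $R_2=R_{2c}+R_{2p}$. Write $\tilde R_{2c}=R_{2c}+L_{2c}$ and $\tilde R_{2p}=R_{2p}+L_{2p}$. Let $\mathcal R_1$ be the set of pairs $(R_1,R_2)$ for which the six component rates and $L_{2c},L_{2p}$ can be chosen nonnegative and satisfying the following constraints. The right side of (c$k$) is the quantity $I_k$ of [1].

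$$\begin{aligned}
L_{2c}&\ge I_1:=I(U_{2c};T_p|T_cQ)&&\text{(c1)}\\
L_{2p}&\ge I(U_{2p};T_p|T_cQ)&&\text{(c2)}\\
L_{2c}+L_{2p}&\ge I_3:=I(U_{2c};U_{2p}|T_cQ)+I(U_{2c}U_{2p};T_p|T_cQ)&&\text{(c3)}\\[6pt]
R_{1pn}&\le I(V_{1p};Y_3|U_{2c}V_{1c}U_{1p}U_{1c}T_pT_cQ)&&\text{(c4)}\\
R_1+\tilde R_{2c}&\le I_1+I(U_{2c}V_{1p}V_{1c}U_{1p}U_{1c}T_pT_c;Y_3|Q)&&\text{(c5)}\\
R_{1cn}+R_{1pd}+R_{1pn}&\le I(V_{1p}V_{1c}U_{1p}T_p;Y_3U_{2c}|U_{1c}T_cQ)&&\text{(c6)}\\
R_{1pd}+R_{1pn}&\le I(V_{1p}U_{1p}T_p;Y_3U_{2c}|V_{1c}U_{1c}T_cQ)&&\text{(c7)}\\
R_{1pd}+R_{1pn}+\tilde R_{2c}&\le I_1+I(U_{2c}V_{1p}U_{1p}T_p;Y_3|V_{1c}U_{1c}T_cQ)&&\text{(c8)}\\
R_{1cn}+R_{1pn}&\le I(V_{1c}V_{1p};Y_3|U_{2c}U_{1p}U_{1c}T_pT_cQ)&&\text{(c9)}\\
R_{1pn}+\tilde R_{2c}&\le I_1+I(V_{1p}U_{2c};Y_3|V_{1c}U_{1p}U_{1c}T_pT_cQ)&&\text{(c10)}\\
R_{1cn}+R_{1pd}+R_{1pn}+\tilde R_{2c}&\le I_1+I(U_{2c}V_{1p}V_{1c}U_{1p}T_p;Y_3|U_{1c}T_cQ)&&\text{(c11)}\\
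R_{1cn}+R_{1pn}+\tilde R_{2c}&\le I_1+I(U_{2c}V_{1p}V_{1c};Y_3|U_{1p}U_{1c}T_pT_cQ)&&\text{(c12)}\\[6pt]
\tilde R_{2c}&\le I(U_{2c};Y_4U_{2p}|V_{1c}U_{1c}T_cQ)&&\text{(c13)}\\
\tilde R_{2p}&\le I(U_{2p};Y_4U_{2c}|V_{1c}U_{1c}T_cQ)&&\text{(c14)}\\
R_{1cd}+R_{1cn}+\tilde R_{2c}+\tilde R_{2p}&\le I(U_{2c}U_{2p}V_{1c}U_{1c}T_c;Y_4|Q)&&\text{(c15)}\\
R_{1cn}+\tilde R_{2c}&\le I(U_{2c}V_{1c};Y_4U_{2p}|U_{1c}T_cQ)&&\text{(c16)}\\
R_{1cn}+\tilde R_{2p}&\le I(U_{2p}V_{1c};Y_4U_{2c}|U_{1c}T_cQ)&&\text{(c17)}\\
R_{1cn}+\tilde R_{2c}+\tilde R_{2p}&\le I(U_{2c}U_{2p}V_{1c};Y_4|U_{1c}T_cQ)&&\text{(c18)}\\
\tilde R_{2c}+\tilde R_{2p}&\le I(U_{2c}U_{2p};Y_4|V_{1c}U_{1c}T_cQ)&&\text{(c19)}\\[6pt]
R_{1pd}&\le I(U_{1p};Y_2|U_{2c}U_{2p}U_{1c}T_pT_cQ)&&\text{(c20)}\\
R_{1cd}+R_{1pd}&\le I(U_{1c}U_{1p};Y_2|U_{2c}U_{2p}T_pT_cQ)&&\text{(c21)}
\end{aligned}$$

**Theorem 1** ([1, Theorem 5]). For every p.m.f. of the form (3), $\mathcal R_1\subseteq\mathcal C_0$.

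*Proof.* Replace $T_c$ by $(T_c,Q)$ and make $Q$ constant. This can only increase the right sides of (c5) and (c15), and it leaves the others unchanged. We therefore omit $Q$.

***Rate Transfer:*** We use the excess $L_{2c}-I_1\ge0$ to move private bits of Tx2 into its common message. Set
$$r_{2p}=\max\{0,\ R_{2p}-(L_{2c}-I_1)\},\qquad r_{2c}=R_2-r_{2p}.$$
Both rates are nonnegative. Their definition and (c3) give
$$\begin{aligned}
r_{2c}+I_1&\le\tilde R_{2c},&&\text{(4a)}\\
r_{2c}+r_{2p}+I_3&\le\tilde R_{2c}+\tilde R_{2p},&&\text{(4b)}\\
r_{2p}+I_3-I_1&\le\tilde R_{2p}\quad\text{if }r_{2p}>0.&&\text{(4c)}
\end{aligned}$$

***Codebook Generation:*** Call the eight auxiliary variables *layers*. The first six in Table I belong to Tx1 and the last two to Tx2. By (3), their joint p.m.f. is the product of the conditional p.m.f.s of each layer $W$ given its *parents* $K_W$. Put $h_W=H(W|K_W)$.

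**Table I. The layers, in order**

| $W$ | $T_c$ | $T_p$ | $U_{1c}$ | $U_{1p}$ | $V_{1c}$ | $V_{1p}$ | $U_{2c}$ | $U_{2p}$ |
|---|---|---|---|---|---|---|---|---|
| $K_W$ | none | $T_c$ | $T_c$ | $T_cT_pU_{1c}$ | $T_c$ | $T_cT_pV_{1c}$ | $T_cT_p$ | $T_cT_pU_{2c}$ |
| rate $r_W$ | $R_{1cd}$ | $R_{1pd}$ | $R_{1cd}$ | $R_{1pd}$ | $R_{1cn}$ | $R_{1pn}$ | $r_{2c}$ | $r_{2p}$ |

Fix $\eta\in(0,1)$. Layer $W$ carries a message with $\lfloor2^{n(1-\eta)r_W}\rfloor$ values, so a message of rate zero cannot be wrong. The *address* of a layer consists of its own message and those of its parents. There is one exception, which produces the precoding: the addresses of $U_{2c}$ and $U_{2p}$ omit the message of $T_p$.

The codebook consists of independent $\mathrm{Exp}(1)$ variables $Z_W(a,w^n)$, one for each layer $W$, address $a$ and word $w^n$ over the alphabet of $W$.

***Encoding:*** We use $B$ blocks of length $n$. In each block, $T_c,T_p$ carry the messages that $U_{1c},U_{1p}$ carried in the preceding block, and the other layers carry new messages. The messages of $T_c,T_p$ in block 1 and of $U_{1c},U_{1p}$ in block $B$ are fixed in advance.

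Words are selected in the order of Table I. A layer with address $a$, whose parents have words $k^n$, takes the word
$$\arg\min_{w^n}\ \frac{Z_W(a,w^n)}{p^n(w^n|k^n)}.\tag{5}$$
By induction, the word of each layer of Tx1 is determined by its address and the codebook. In particular, Tx2 can compute the words of $T_c,T_p$ from the messages it decoded in the preceding block. Each transmitter then draws its input symbol by symbol according to (3).

***Decoding:*** Each decoder examines a set $D$ of layers, using an observation $O$, as in Table II. Tx2 decodes after each block. The receivers decode backward from block $B$ [14].

**Table II. The decoders**

| Decoder | $D$ | $O$ | Knows the messages of | Wants the messages of |
|---|---|---|---|---|
| Tx2 | $T_c,T_p,U_{1c},U_{1p}$ | $Y_2,U_{2c},U_{2p}$ | $T_c,T_p$ | $U_{1c},U_{1p}$ |
| Rx1 | all layers but $U_{2p}$ | $Y_3$ | $U_{1c},U_{1p}$ | $T_c,T_p,V_{1c},V_{1p}$ |
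| Rx2 | $T_c,U_{1c},V_{1c},U_{2c},U_{2p}$ | $Y_4$ | $U_{1c}$ | $T_c,U_{2c},U_{2p}$ |

A *guess* assigns a message and a word to each layer in $D$, and agrees with the known messages. It is *accepted* if:

1. its words are jointly typical with the observation;
2. for each $W\in D$, its address and word satisfy $Z_W(a,w^n)\le\tau_W:=2^{-n(h_W-2\epsilon)}$;
3. its words for the layers of Tx1 are those that (5) assigns to the guessed addresses.

The decoder outputs the wanted messages of any accepted guess, or a default value if there is none.

The *pattern* of a guess is the set $S\subseteq D$ of layers whose address or word differs from the transmitted one. Under rule 3, a layer of Tx1 lies in $S$ exactly when its address is wrong. Call $S$ *harmful* if it can be the pattern of a guess that obeys rule 3 and has a wrong wanted message. Let $r(S)$ be the sum of $r_W$ over those $W\in S$ whose message the decoder does not know.

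**Lemma 2.** Consider one block in which Tx2 uses the true messages of $T_c,T_p$, and a decoder whose known messages are correct. Suppose that every harmful $S$ satisfies
$$r(S)\le\Phi(S):=\sum_{W\in S}h_W-H(S\mid D\setminus S,\,O).\tag{6}$$
Then, for small enough $\epsilon$, the error probability of this decoder tends to zero as $n\to\infty$.

The proof is a single union bound, given in Appendix A.

***Verification of (6):*** A wrong message puts into $S$ every layer of $D$ whose address contains it. Hence the harmful patterns are among the following.

- **Tx2.** $S$ is $\{U_{1p}\}$ or $\{U_{1c},U_{1p}\}$. These match (c20) and (c21).
- **Rx1.** If the message of $T_c$ is wrong, then $S=D$, which matches (c5). Otherwise $S$ consists of $V_{1p}$ and any selection of the groups $\{V_{1c}\}$, $\{T_p,U_{1p}\}$, $\{U_{2c}\}$. These match (c4) and (c6)–(c12).
- **Rx2.** If the message of $T_c$ is wrong, then $S=D$, which matches (c15). Otherwise $S$ consists of $U_{2p}$ and any subset of $\{V_{1c},U_{2c}\}$. These match (c14) and (c17)–(c19). If $U_{2c}\notin S$, then the message of $U_{2p}$ is wrong, so $r_{2p}>0$.

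Here "matches" means that $S$ is the set of variables before the semicolon. If $C$ denotes the variables after the conditioning bar, the mutual information in the matching constraint is
$$J=H(S|C)-H(S\mid D\setminus S,\,O).$$

Expand $H(S|C)$ by the chain rule in the order of Table I. The term of a layer $W$ is conditioned on all its parents, and so is at most $h_W$. The only exceptions are $U_{2c}$ and $U_{2p}$ at Rx2, whose terms are at most
$$H(U_{2c}|T_c)=h_{U_{2c}}+I_1\qquad\text{and}\qquad H(U_{2p}|T_c)=h_{U_{2p}}+I_3-I_1 .$$

At Tx2 and Rx1 we thus have $J\le\Phi(S)$. The matching constraint gives $r(S)\le J$, by (4a) when $U_{2c}\in S$ and directly otherwise. At Rx2, the matching constraint together with (4b) or (4c) gives
$$\begin{aligned}
r(S)+I_3&\le J\le\Phi(S)+I_3&&\text{if }U_{2c}\in S,\\
r(S)+I_3-I_1&\le J\le\Phi(S)+I_3-I_1&&\text{if }U_{2c}\notin S.
\end{aligned}$$
This proves (6).

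***Combining the Blocks:*** Suppose that a genie supplies, in every block, the true values of the messages listed as known in Table II. By Lemma 2 and the union bound, all $3B$ decoding steps succeed with probability tending to one. On that event the system without the genie behaves identically, by forward induction for Tx2 and then backward induction for the receivers.

Some fixed value of the codebook and of the encoders' randomness does at least as well as the average. Hence $(1-\eta)(1-1/B)(R_1,R_2)\in\mathcal C_0$. Letting $\eta\to0$ and $B\to\infty$ completes the proof. ∎

**Remark 1 (Comparison with existing proofs).**

*1) The proof in [1].* Rule (5) never fails and produces exactly the p.m.f. (3). There is therefore no encoding error to bound and no bin index to decode. The joint distributions of the error events need not be computed, because (6) covers all of them. Constraints (c2), (c13) and (c16) are never used.

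*2) Sequential precoding.* Precoding the common word first and the private word second is the order used in [15] and [6], and moving private bits into a common message is a standard device. The inequalities (4a)–(4c) show that, with joint decoding, these two steps reach every rate pair obtained by joint binning in [1].

*3) General theorems.* An appeal to [8], [9] or [13] would bring in the proof of a general network theorem, whose conditions would still have to be derived from (c1)–(c21). Here Lemma 1 and Appendix A take the place of that theorem.

### B. CC-IFC without delay and with unlimited look-ahead

**Corollary 1** ([1, Theorems 6 and 7]).

(a) For $L=1$, replace $X_2$ in (3) by an auxiliary variable $V_2$, and let $X_2=f(V_2,Y_2,Q)$ for any function $f$. Then the region (c1)–(c21) is achievable.

(b) With unlimited look-ahead, take $(U_{1c},U_{1p})=(T_c,T_p)$ in (3). Then the region given by (c1)–(c19) and
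$$R_{1pd}\le I(T_p;Y_2|T_cQ),\qquad R_{1cd}+R_{1pd}\le I(T_cT_p;Y_2|Q)\tag{7}$$
is achievable.

*Proof.* (a) Regard $f$ as part of the channel and $(V_2,Q)$ as the input of Tx2, and apply Theorem 1.

(b) Absorb $Q$ as before and use a single block. Let $T_c,T_p$ carry new messages and let $U_{1c},U_{1p}$ carry none. Before transmitting, Tx2 decodes with $D=\{T_c,T_p\}$ and $O=Y_2$. The harmful patterns are $\{T_p\}$ and $D$, for which (7) implies (6). The analysis of the receivers is unchanged. ∎

## IV. Capacity Results for Two Special Cases

Let $L=0$. The channel is *degraded* if $p(y_3|x_1,x_2,y_2)=p(y_3|x_2,y_2)$, and *semi-deterministic* if $Y_2$ is a function of $X_1$. The strong interference conditions of [1] are
$$I(X_2;Y_4|X_1)\le I(X_2;Y_3|X_1),\tag{8}$$
$$I(X_1;Y_3)\le I(X_1;Y_4),\tag{9}$$
for all input distributions. Consider the union over $p(t)p(x_1|t)p(x_2|t)$ of the nonnegative rate pairs with
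$$R_1\le I(X_1;Y_2Y_3|X_2T),\tag{10}$$
$$R_2\le I(X_2;Y_4|X_1T),\tag{11}$$
$$R_1+R_2\le\min_{k=3,4}I(X_1X_2;Y_k).\tag{12}$$

Theorem 8 of [1] states that this union is $\mathcal C_0$ for degraded channels satisfying (8) and (9). Theorem 9 of [1] states the same for semi-deterministic channels that also satisfy $I(X_1;Y_3|Y_2X_2)\le I(X_1;Y_4|Y_2X_2)$. Both statements need correction.

**Example 1 (the region can be too small).** Let the inputs be bits and let $Y_2=X_1$. Let $Y_3$ be the pair $(X_1,X_2)$, erased with probability $1/2$. Let $Y_4$ be $X_1$, erased with probability $1/2$. The channel is degraded and semi-deterministic. The left sides of (8) and of the additional condition vanish, and both sides of (9) equal $H(X_1)/2$. Bound (12) gives $R_1\le1/2$.

However, $(1,0)\in\mathcal C_0$. To see this, apply Theorem 1 with independent uniform bits $T_p=X_2$ and $U_{1p}=X_1$, all other auxiliary variables constant, $R_{1pd}=1$, and all other rates zero. The step that fails in [1] is its Lemma 3, which extends (9) to $n$ letters.

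**Example 2 (the semi-deterministic region can be too large).** Let the inputs be bits, let $Y_2$ be constant, and let $Y_3=Y_4=X_1+X_2\in\{0,1,2\}$. All the conditions hold with equality, even for $n$ letters. This is the binary adder multiple access channel, whose sum capacity is $3/2$ [16, Ch. 4].

Let $T$ be a uniform bit, and let each input differ from $T$ independently with probability $1/4$. The right sides of (10) and (11) exceed $0.81$. The output has p.m.f. $(5/16,3/8,5/16)$, so the right side of (12) exceeds $1.57$. Thus (10)–(12) admit the unachievable pair $(0.78,0.78)$.

To repair the statements, we replace (9) by either of the following conditions:
$$I(X_1^n;Y_3^n)\le I(X_1^n;Y_4^n)\quad\text{for every }n\text{ and every code},\tag{13}$$
$$I(X_1X_2;Y_3)\le I(X_1X_2;Y_4)\quad\text{for all }p(x_1,x_2).\tag{14}$$

**Theorem 2.** Assume (8), and either (13) or (14).

(a) For a degraded channel, $\mathcal C_0$ is the closure of the union of the regions (10)–(12).

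(b) For a semi-deterministic channel, the same holds after adding the bound
$$R_1+R_2\le H(Y_2|T)+\min_{k=3,4}I(X_1X_2;Y_k|Y_2T).\tag{15}$$

**Remark 2.** Part (a) contains [1, Corollary 2]. It also contains [1, Theorem 8] if the hypothesis (9) is read as (13). When $Y_3=Y_4$, part (b) concerns a multiple access channel with partial cribbing, whose capacity was found in [17].

*Proof.* *Achievability:* Put $U=X_1$ in case (a) and $U=Y_2$ in case (b). Write $X_1$ as a function of $(T,U,V)$, where $V$ is an independent list containing one sample of $p(x_1|t,u)$ for each $(t,u)$. Use the code of Section III with $(T_c,U_{1c},V_{1c},U_{2c})=(T,U,V,X_2)$ and
$$R_{1cd}=\min\{R_1,I(U;Y_2|T)\},\qquad R_{1cn}=R_1-R_{1cd},\qquad r_{2c}=R_2 .$$
The other layers are constant and have rate zero, so we omit them. It suffices to check (6).

- The pattern $\{U\}$ at Tx2 requires $R_{1cd}\le I(U;Y_2|T)$, which holds.
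- The pattern $\{X_2\}$ at Rx2 requires (11), and $S=D$ at the two receivers requires (12).
- The remaining patterns are $\{V\}$ at Rx1 and $\{V,X_2\}$ at both receivers. They occur only if $R_{1cn}>0$, which (10) excludes in case (a). In case (b), we then have $R_{1cn}=R_1-H(Y_2|T)$. The requirements are $R_{1cn}\le I(X_1;Y_3|UX_2T)$ and $R_{1cn}+R_2\le I(X_1X_2;Y_k|UT)$ for $k=3,4$, which are (10) and (15).

*Converse:* See Appendix B. ∎

## V. Conclusion

We proved the inner bound of [1] using a rate transfer, one sampling rule and one union bound. The proof shows that joint binning is not needed for this region, and the same code serves the channels without delay and with unlimited look-ahead. We also proved corrected capacity theorems for degraded and semi-deterministic channels. The capacity region under (8) and (9) alone is not determined here.

## Appendix A. Analysis of the Probability of Error

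*Proof of Lemma 2.* Fix the transmitted messages. The eight arrays $Z_W$ are independent. Applying Lemma 1 layer by layer, we see that the selected words, inputs and outputs are exactly i.i.d. according to (3) and the channel.

With probability tending to one, these sequences are typical and all eight minima in (5) are at most $2^{n\epsilon}$. In that case each selected word satisfies
$$Z_W(a,w^n)\le2^{n\epsilon}p^n(w^n|k^n)\le\tau_W,$$
so the true guess is accepted. An error then requires an accepted guess with a harmful pattern.

Condition on the values of the eight selected words and of the outputs. For each array, this prescribes the minimizer in (5) at one address, with weights that are now fixed. The rest of the conditioning concerns randomness independent of the codebook. The arrays therefore remain independent.

Under this conditioning, a pair $(a,w^n)$ other than the transmitted one satisfies $Z_W(a,w^n)\le\tau_W$ with probability at most $\tau_W$. At the true address this is Lemma 1, and at any other address the variable is still $\mathrm{Exp}(1)$. Hence a fixed guess with pattern $S$ obeys rule 2 with probability at most $\prod_{W\in S}\tau_W$.

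Such a guess has the true messages and words outside $S$. There are at most $2^{n(1-\eta)r(S)}$ choices for its other messages, and (2) bounds the number of choices of words that obey rule 1. The probability that some guess with a harmful pattern $S$ is accepted is thus at most
$$2^{n(1-\eta)r(S)}\;2^{n(H(S\mid D\setminus S,\,O)+\epsilon)}\prod_{W\in S}2^{-n(h_W-2\epsilon)}\ \le\ 2^{-n(\eta\,r(S)-17\epsilon)},$$
where we used (6) and $|S|\le8$. A harmful pattern contains a layer with a wrong message, so $r(S)>0$. There are finitely many patterns, and for small enough $\epsilon$ all these bounds tend to zero. ∎

## Appendix B. On the Outer Bounds

*Converse of Theorem 2.* Write $\lesssim$ for inequality up to $o(n)$, and put $T_i=Y_2^{i-1}$. By (1), $M_2$ is independent of $(M_1,Y_2^n)$. Hence $X_{1,i}$ and $X_{2,i}$ are independent given $T_i$. Fano's inequality, the chain rule and memorylessness give
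$$\begin{aligned}
nR_1&\lesssim I(M_1;Y_2^nY_3^n|M_2)\le\sum_i I(X_{1,i};Y_{2,i}Y_{3,i}|X_{2,i}T_i),\\
nR_2&\lesssim I(M_2;Y_4^n|M_1Y_2^n)\le\sum_i I(X_{2,i};Y_{4,i}|X_{1,i}T_i).
\end{aligned}$$
Fano's inequality and data processing also give
$$n(R_1+R_2)\lesssim I(X_1^n;Y_3^n)+I(X_2^n;Y_4^n|X_1^n).\tag{16}$$

The extension of (8) to $n$ letters goes back to [18] and [19]. To prove it, put $G_i=(Y_3^{i-1},Y_{4,i+1}^n)$ and exchange one output at a time:
$$I(X_2^n;Y_3^n|X_1^n)-I(X_2^n;Y_4^n|X_1^n)=\sum_i\big[I(X_{2,i};Y_{3,i}|X_1^nG_i)-I(X_{2,i};Y_{4,i}|X_1^nG_i)\big].$$
Here (1) ensures that $(Y_{3,i},Y_{4,i})$ depends on $(X_1^n,X_2^n,G_i)$ only through the $i$th inputs. Each term is nonnegative by (8). Thus (16) yields, for $k=3$,
$$n(R_1+R_2)\lesssim I(X_1^nX_2^n;Y_k^n).\tag{17}$$

Under (13), the case $k=4$ of (17) follows directly from (16). Under (14), the same exchange of outputs gives $I(X_1^nX_2^n;Y_3^n)\le I(X_1^nX_2^n;Y_4^n)$, and the case $k=4$ follows again.

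The right side of (17) is at most $\sum_iI(X_{1,i}X_{2,i};Y_{k,i})$. It is also at most
$$H(Y_2^n)+I(X_1^nX_2^n;Y_k^n|Y_2^n)\le\sum_i\big[H(Y_{2,i}|T_i)+I(X_{1,i}X_{2,i};Y_{k,i}|Y_{2,i}T_i)\big].$$
Taking $i$ uniform on $\{1,\dots,n\}$ and $T=(i,T_i)$ gives (10)–(12) and (15). ∎

**Example 3 (the outer bound for large $L$).** When $Y_4$ is constant, [1, Theorem 2] as printed asserts, for every $L$, that each achievable $R_1$ satisfies
$$R_1\le\min\{I(X_1;Y_2|VT)+I(X_1;Y_3|X_2Y_2T),\ I(X_1UVT;Y_3)\}\tag{18}$$
for some $p(u,t)p(x_1|t)p(v|t)$ and some function $X_2=f(V,U,Y_2)$.

Let both inputs take values in the same set of size $2^{12}$. Let $Y_2$ be $X_1$, erased with probability $1/2$. Let $Y_3=X_1$ if $X_1=X_2$ and an independent fair coin shows heads, and let $Y_3$ be an erasure otherwise.

Let $g$ be the largest probability of guessing $X_1$ from $T$. By Fano's inequality, $H(X_1|T)\le1+12(1-g)$. Given $X_2$, the output $Y_3$ takes two values, so the first term in (18) is at most $\frac12H(X_1|T)+1\le7.5-6g$.

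When $Y_2$ is erased, $X_2$ is independent of $X_1$ given $T$. Hence $\Pr(X_1=X_2)\le(1+g)/2$, and the second term is at most $H(Y_3)\le1+6\Pr(X_1=X_2)\le4+3g$. Thus (18) forces $R_1\le31/6$.

On the other hand, the erasure channel has capacity 6. It has codes of length $L$ and rate at least $5.5$ with maximal error probability $\delta_L\to0$. With look-ahead $L$, Tx2 can decode each codeword at the start of its block and send the same codeword. Rx1 then errs with probability at most $2\delta_L$ per block. By Fano's inequality, coding across these blocks achieves $R_1=5.5(1-2\delta_L)-1/L$, which exceeds $31/6$ for large $L$.
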